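\documentclass[11pt,twoside,onecolumn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\artanh}{\operatorname{artanh}}
\numberwithin{equation}{section}

\title{\bf Speed Limits for Charged Black Hole Remnants at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Simulations of particular decay models indicate that black hole remnants produced at the Large Hadron Collider would be slow and, if charged, highly ionising.
We derive bounds on their speed distribution which hold for every emission spectrum.
For holes of bounded spin, we find the largest fraction of remnants that any decay can push above a given speed.
For isotropic evaporation from mass $M$ to $M_0$ into $\bar N$ massless quanta on average, we prove that the fraction slower than $\beta$ is at most $\bar N\,[\artanh\beta/\ln(M/M_0)]^2$.
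We then obtain a guaranteed acceptance for searches based on $dE/dx$ and time of flight.
For example, if $M\ge 2\,M_0$, $M_0\ge\sqrt{s}/3$ and $\bar N\le 2$, at least half of the remnants have $0.2<\beta\le 0.8$ and $|\eta|<1.6$, whatever the parton distributions.
\end{abstract}

\section{Introduction}

In models with extra dimensions~\cite{add,rs}, the fundamental scale of gravity $M_{\rm G}$ can lie in the TeV range, and proton collisions at the Large Hadron Collider (LHC) could then form microscopic black holes (BHs)~\cite{gt,dl}.
Current searches reach masses of $9.4\,$TeV for quantum BHs~\cite{atlasqbh} and $8.4$--$11.4\,$TeV for semiclassical ones~\cite{cmsbh}.
These searches rely on energetic decay products.
If the decay ends in a stable remnant, much of the energy is stored in a single heavy particle, and different signatures become relevant~\cite{koch,trap,bellagamba}.
\par
Alberghi, Bellagamba, Calmet, Casadio and Micu~\cite{source} studied the speed $\beta_0$ of such remnants with the generator CHARYBDIS2~\cite{charybdis}.
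They took $\sqrt{s}=14\,$TeV, $M_{\rm G}=3.5\,$TeV, six dimensions and initial masses above $2\,M_{\rm G}$.
For remnants heavier than $M_{\rm G}$, they found almost no events with $\beta_0\gtrsim 0.7$, and proposed a cut at $dE/dx\simeq 10\,$MeV/cm in silicon to select the charged ones.
Later discussions of remnants at colliders~\cite{review,moedal} also rest on event generators.
Meanwhile, ATLAS and CMS have improved their ionisation and timing searches~\cite{atlasdedx,atlastof,cmsdedx}, and CMS can now reconstruct particles as slow as $\beta\simeq0.15$~\cite{cmsscout}.
To interpret these searches, one must know how many remnants are neither too fast, nor too slow, nor too close to the beam.
A generator answers this question only for the decay law built into it, and that law is unknown near $M_{\rm G}$.
\par
The recoil of an evaporating BH has been treated as a random walk since the work of Page~\cite{page}.
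Typical remnant speeds were estimated in this way in Refs.~\cite{kovacik,lehmann}, and an exact relativistic recursion for the second moment appears in Ref.~\cite{ghosh}.
Average speeds of long-lived particles in supersymmetric cascades were studied in Ref.~\cite{heisig}.
The random flight in hyperbolic space, which is the space of velocities, was related to the Euclidean one by Klyachko~\cite{klyachko}.
\par
Here we bound both tails of the speed distribution over whole classes of decay laws.
There are three results, which are new to our knowledge.
Eq.~\eqref{fast} gives the optimal bound on the fraction of fast remnants, for any decay of a BH with bounded spin.
Eq.~\eqref{slow} bounds the fraction of slow remnants after any number of isotropic emissions, with the best possible constant.
Eq.~\eqref{main} gives a lower bound on the acceptance of a search, in which the emission spectrum enters through one number only.
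We also find that the efficiency of the cut at $10\,$MeV/cm depends strongly on the decay law.
No simulation is used, and all our numbers follow from the formulae below.
\par
Section~\ref{production} collects the properties of BH production that we need.
In Section~\ref{detection}, we derive the bounds on the speed and apply them to the energy release and the acceptance.
Section~\ref{conc} discusses their scope.
An inequality for random flights is proved in Appendix~\ref{flight}, and the benchmark of Ref.~\cite{source} is treated in Appendix~\ref{bench}.

\section{Black hole production}
\label{production}

Two partons with momentum fractions $x_1$ and $x_2$ form a system of mass $M$ and rapidity $y$, with
\be
M=\sqrt{x_1\,x_2\,s}\ ,
\qquad
x_{1,2}=e^{-Y\pm y}\ ,
\qquad
|y|\le Y\equiv\ln\frac{\sqrt{s}}{M}\ .
\label{kin}
\ee
We neglect the transverse momenta of the partons, and count any radiation emitted while the horizon forms as part of the decay.
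The BH is assumed to stay on the brane, and bulk gravitons are treated as massive four-dimensional particles.
The usual cross section is $\pi\,R_{\rm H}^2$ for all parton species, where, with $d$ extra dimensions,
\be
R_{\rm H}=\frac{1}{\sqrt{\pi}\,M_{\rm G}}
\left[\frac{8\,\Gamma\!\left(\frac{d+3}{2}\right)}{d+2}\,\frac{M}{M_{\rm G}}\right]^{\frac{1}{d+1}} .
\label{RH}
\ee
\par
Our bounds hold at fixed $x_1$ and $x_2$, and can therefore be averaged with any parton distribution functions (PDFs).
One mild property of the PDFs makes the averages stronger.
Let $F(x)$ be the sum of all the PDFs, and suppose that, for $x\ge M^2/s$ and some $n\ge0$,
\be
\ln\frac{F(x)}{(1-x)^n}\quad\mbox{is a concave function of }\ln x\ .
\label{pdf}
\ee
This includes $F\propto x^{\alpha}(1-x)^{m}$ for any $\alpha$ and $m\ge n$, and the counting rule for valence quarks suggests $n=3$.
Since $(1-x_1)(1-x_2)=2\,e^{-Y}(\cosh Y-\cosh y)$, the distribution of $y$ at fixed $M$ is proportional to $(\cosh Y-\cosh y)^n\,E(y)$.
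Here $E$ is even and log-concave, so that $E'\sinh y\le0$.
The derivative of $\sinh y\,(\cosh Y-\cosh y)^{n+1}E$ integrates to zero, which gives
\be
(n+1)\,\langle\sinh^2y\rangle
\le\langle\cosh y\,(\cosh Y-\cosh y)\rangle
\le\tfrac12\left(\sinh^2Y-\langle\sinh^2y\rangle\right) ,
\nonumber
\ee
that is
\be
\langle\sinh^2y\rangle\le\frac{\sinh^2Y}{2\,n+3}\ .
\label{vary}
\ee
Without any assumption on the PDFs, we still have $\langle\sinh^2y\rangle\le\sinh^2Y$.
\par
The BH will in general rotate.
We say that it has spin at most $J$, with $J$ an integer, if only angular momenta $j\le J$ contribute.
For $M=2\,M_{\rm G}$ and $d=2$, the geometrical estimate is $J\simeq M\,R_{\rm H}/2\simeq1$, so that small values of $J$ are the relevant ones.
A bound on the spin restricts the angular distribution of any decay product~\cite{yang}.
Let the remnant move along ${\bf n}$ in the rest frame of the BH.
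In the helicity formalism~\cite{jw}, the final state is labelled by the projection $\mu$ of the total angular momentum on ${\bf n}$ and by rotational invariants, which include the mass and speed of the remnant.
The amplitude is
\be
{\cal M}({\bf n})=\sum_{j\le J}\sum_{m}c_{jm}\,D^{j*}_{m\mu}({\bf n})\ ,
\label{amp}
\ee
where the $c_{jm}$ depend on these labels but not on ${\bf n}$.
The angular distribution is a sum of terms $|{\cal M}|^2$, and this has two consequences.
\par
First, the average of $|{\cal M}|^2$ over the sphere is $\sum|c_{jm}|^2/(2j+1)$, while $\sum_m|D^j_{m\mu}|^2=1$ and $\sum_{j\le J}(2j+1)\le(J+1)^2$.
The Cauchy--Schwarz inequality then shows that, at fixed mass and speed of the remnant,
\be
\frac{dP}{d\Omega}\le\frac{(J+1)^2}{4\,\pi}\ .
\label{density}
\ee
Second, for partons of given helicities only one value $m=\lambda$ occurs, with the beam as quantisation axis.
Let $c=\cos\theta$ be the cosine of the polar angle.
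The function $d^j_{\lambda\mu}(\theta)$ equals $(1-c)^{|\lambda-\mu|/2}(1+c)^{|\lambda+\mu|/2}$ times a polynomial of degree $j-\max(|\lambda|,|\mu|)$.
The distribution of $c$ is therefore a non-negative polynomial of degree at most $2J$.

\section{Remnant detection at the LHC}
\label{detection}

We denote by $\chi=\artanh\beta_0$ the rapidity of the remnant along its direction of motion in the laboratory, and by $\rho$ the same quantity in the rest frame of the two partons.
Measuring $\theta$ from the direction in which that frame moves, we have
\be
\cosh\chi=\cosh y\,\cosh\rho+\sinh|y|\,\sinh\rho\,\cos\theta\ .
\label{cos}
\ee
This is the law of cosines of hyperbolic space, in which the relative rapidity is the distance.
In that space, a ball of radius $r$ with centre at distance $a>r$ is seen under a half-angle $\theta_0$ with $\sin\theta_0=\sinh r/\sinh a$.
It thus covers a fraction
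\be
\frac12\left(1-\sqrt{1-\frac{\sinh^2r}{\sinh^2a}}\right)\le\frac{\sinh^2r}{2\,\sinh^2a}
\label{cap}
\ee
of all directions.

\subsection{Fast remnants}
\label{secfast}

Let $M_0$ be the mass of the remnant and $m_X$ the invariant mass of all the other decay products.
Elementary kinematics gives
\be
\cosh\rho=\frac{M^2+M_0^2-m_X^2}{2\,M\,M_0}\ ,
\qquad\mbox{hence}\qquad
\rho\le\ln\frac{M}{M_0}\ ,
\label{recoil}
\ee
with equality if a single massless quantum is emitted.
Since $\chi\le|y|+\rho$ and $M\,e^{|y|}=x\,\sqrt{s}$, where $x=\max(x_1,x_2)$, we obtain
\be
\beta_0\le\frac{x^2\,s-M_0^2}{x^2\,s+M_0^2}\le\frac{s-M_0^2}{s+M_0^2}\ .
\label{limit}
\ee
The outer bound is Eq.~\eqref{recoil} applied to the two protons, and does not rely on the parton model.
In particular, every remnant with $M_0\ge\sqrt{s}/3$ has $\beta_0\le0.8$.
\par
For lighter remnants, we want to know how many can exceed a given rapidity $r$.
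Let the BH have spin at most $J$, let $M_0\ge M_{\rm min}$, and set $L_{\rm max}=\ln(M/M_{\rm min})$.
If $r<|y|$, a remnant without recoil is already too fast, and no bound below one exists.
For $r>|y|>0$, Eq.~\eqref{cos} shows that $\chi>r$ is equivalent to $\cos\theta>1-2\,p(\rho)$, where
\be
p(\rho)=\frac{\cosh(|y|+\rho)-\cosh r}{2\,\sinh|y|\,\sinh\rho}\ ,
\qquad
\frac{dp}{d\rho}=\frac{\cosh r\,\cosh\rho-\cosh y}{2\,\sinh|y|\,\sinh^2\rho}>0\ .
\label{p}
\ee
From now on $p$ is replaced by $0$ or $1$ whenever it leaves the interval $[0,1]$.
Because $\rho\le L_{\rm max}$, every fast remnant has $\cos\theta>1-2\,p(L_{\rm max})$.
\par
We must therefore find the largest fraction of its integral that a non-negative polynomial $w(c)$ of degree at most $2J$ can have in $c>1-2\,p$.
By the Markov--Luk\'acs theorem~\cite{szego}, any such polynomial on $[-1,1]$ can be written as $w=q^2+(1-c^2)\,t^2$, with real polynomials of degrees $\deg q\le J$ and $\deg t\le J-1$.
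The fraction for $w$ is at most the larger of the fractions for the two terms.
Multiplying the second term by the increasing function $(1+c)/(1-c)$ can only raise its fraction, and turns it into the square of a polynomial of degree at most $J$.
It is hence enough to consider $w=q^2$, which is the concentration problem on a spherical cap~\cite{glp}.
Expanding $q$ in normalised Legendre polynomials, the maximum is the largest eigenvalue $\Lambda_J(p)$ of the matrix
\be
K_{jk}=\frac12\sqrt{(2j+1)(2k+1)}\int_{1-2p}^1P_j(c)\,P_k(c)\,dc\ ,
\qquad 0\le j,k\le J\ .
\ee
We conclude that, for any decay,
\be
P(\chi>r)\le\Lambda_J\big(p(L_{\rm max})\big)\ .
\label{fast}
\ee
The first two functions are
\be
\Lambda_0=p\ ,
\qquad
\Lambda_1=p\left[2-3\,p+2\,p^2+2\,(1-p)\sqrt{1-p+p^2}\right] ,
\ee
and $\Lambda_J\le{\rm Tr}\,K\le(J+1)^2\,p$ in general.
\par
The bound~\eqref{fast} cannot be improved at given $x_1$, $x_2$, $M_{\rm min}$ and $J$.
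Equality holds if one massless quantum is emitted, $M_0=M_{\rm min}$, and the amplitude~\eqref{amp} has $\lambda=\mu=0$ and equals the optimal $q$.
As an example, take $M=7\,$TeV, $M_{\rm min}=3.5\,$TeV and $|y|=0.2$.
The largest possible fraction with $\beta_0>0.7$ is then about $9\%$ for $J=0$ and $30\%$ for $J=1$.

\subsection{Slow remnants}
\label{secslow}

Conservation laws alone give no lower bound on the speed, since successive recoils can cancel.
We now show that they seldom do.
In the standard picture, the BH first loses its multipole moments and spin, and then radiates isotropically~\cite{gt}.
Accordingly, we allow for an arbitrary first stage, followed by $N\ge1$ isotropic emissions.
The $k$-th of these gives the BH a rapidity $a_k>0$ in its previous rest frame.
By isotropic we mean that, given the first stage, $N$ and all the $a_k$, the directions of the kicks are independent and uniform in the successive rest frames.
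This holds whenever the emission law is rotationally invariant and depends only on the mass and charges of the BH.
The spectrum is otherwise arbitrary.
\par
Let $a_0$ be the rapidity of the BH in the laboratory when the isotropic stage begins.
By the law of cosines, a kick $a$ changes the rapidity from $\chi$ to $\chi'$ with probability
\be
\frac{\sinh\chi'\,d\chi'}{2\,\sinh\chi\,\sinh a}
=\frac{h(\chi')}{h(\chi)\,h(a)}\;\frac{\chi'\,d\chi'}{2\,\chi\,a}\ ,
\qquad
h(u)\equiv\frac{\sinh u}{u}\ ,
\ee
for $|\chi-a|<\chi'<\chi+a$.
The last factor is the corresponding probability for a step of length $a$ in Euclidean space, and the factors $h(\chi)$ cancel between successive steps.
Let ${\bf S}=\sum_{k=0}^Na_k\,{\bf n}_k$, where the ${\bf n}_k$ are independent and uniform on the unit sphere, and let $p_{\rm E}$ be the density of $|{\bf S}|$.
We recover Klyachko's relation~\cite{klyachko},
\be
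\frac{dP}{d\chi}=\frac{h(\chi)}{\prod_{k=0}^Nh(a_k)}\;p_{\rm E}(\chi)\ .
\label{tilt}
\ee
With the classical expression for $p_{\rm E}$, recalled in Appendix~\ref{flight}, the distribution for given kicks and $a_0>0$ is
\be
\frac{dP}{d\chi}=\frac{\sinh\chi}{2^N\,(N-1)!\,\prod_{k=0}^N\sinh a_k}
\sum_{\epsilon_k=\pm1}\epsilon_0\cdots\epsilon_N
\left(\sum_{k=0}^N\epsilon_k\,a_k-\chi\right)_+^{N-1} ,
\label{exact}
\ee
where $(u)_+^m$ is $u^m$ for $u>0$ and zero otherwise.
\par
The kicks are not known, so we need a bound which is uniform in them.
Eq.~\eqref{tilt} reweights the Euclidean distribution with an increasing function, and this can only lower the probability of $\chi\le r$.
In Appendix~\ref{flight}, we prove that $P(|{\bf S}|\le r)\le r^2/\sum_{k=0}^Na_k^2$.
It follows that, for every $r$, $N$ and set of kicks,
\be
P(\chi\le r)\le\frac{r^2}{a_0^2+\Delta^2}\ ,
\qquad
\Delta^2\equiv\sum_{k=1}^Na_k^2\ .
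\label{slow}
\ee
The constant is optimal, since equality holds for $a_0=0$, $N=1$ and $r=a_1$.
So is the power of $r$.
Indeed, two equal kicks from rest give $P=(\cosh r-1)/(2\,\sinh^2a_1)$ for $r\le2\,a_1$, which is within a factor $2\,h(a_1)^2$ of the bound.
The derivation holds in any inertial frame, so that we also have $P(\rho\le r)\le r^2/\Delta^2$.
\par
Let $\nu$ be an upper bound for the mean of $1/\Delta^2$ at every fixed $x_1$ and $x_2$.
Averaging Eq.~\eqref{slow}, we find
\be
P(\beta_0\le\beta)\le\nu\,(\artanh\beta)^2\ .
\label{slowav}
\ee
For massless quanta, Eq.~\eqref{recoil} gives $a_k=\ln(M_{k-1}/M_k)$, where $M_k$ is the mass after the $k$-th emission.
If the isotropic stage reduces the mass by at least a factor $e^L$, then $\sum_{k\ge1}a_k\ge L$ and $\Delta^2\ge L^2/N$.
We can therefore take
\be
\nu=\frac{\bar N}{L^2}\ ,
\label{nu}
\ee
where $\bar N$ bounds the \emph{mean} multiplicity at fixed $x_1$ and $x_2$.
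The temperature, the grey-body factors and the fluctuations of $N$ have all dropped out.
For massive quanta, Eq.~\eqref{slowav} still holds, with the kicks computed from Eq.~\eqref{recoil}.
\par
The quadratic law survives, with a worse constant, even if there is no isotropic stage.
Suppose that at most $N$ massless quanta are emitted in sequence, with $\sum_{k\ge1}a_k\ge L$, and that the BH has spin at most $J$ throughout.
Let $\chi_k$ be its rapidity in the laboratory after $k$ emissions.
Since $a_k\le\chi_{k-1}+\chi_k$, there is a first step at which $\chi_k\ge L/(2N)$.
To end with $\chi\le r<L/(2N)$, the total recoil after that step must point into the cone of Eq.~\eqref{cap}.
Applying Eq.~\eqref{density} to the BH at that step, we obtain
\be
P(\chi\le r)\le\frac{2\,(J+1)^2\,N^2}{L^2}\,\sinh^2r\ .
\ee

\subsection{Energy release and acceptance for charged remnants}
\label{secacc}

For a remnant of charge $z\,e$ in silicon, the Bethe--Bloch formula reads
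\be
\left|\frac{dE}{dx}\right|\simeq\frac{0.358\,z^2}{\beta_0^2}
\left[\ln\frac{2\,m_e\,\beta_0^2\,\gamma_0^2}{I}-\beta_0^2-\frac{\delta}{2}\right]\frac{\rm MeV}{\rm cm}\ .
\label{bethe}
\ee
We take $I=172\,$eV and $\delta=0.19$ from Ref.~\cite{source}, and retain the factor $\gamma_0^2=1/(1-\beta_0^2)$ in the logarithm.
For $|z|=1$, the loss is $48$, $10$ and $4.8\,$MeV/cm at $\beta_0=0.2$, $0.51$ and $0.8$, respectively, while its minimum is $3.9\,$MeV/cm.
A cut on the mean loss is thus a cut on the speed.
By Eq.~\eqref{limit}, every such remnant with $M_0\ge0.57\,\sqrt{s}$ that crosses the tracker passes the cut at $10\,$MeV/cm, unless it is so slow that Eq.~\eqref{bethe} no longer applies.
\par
Lighter remnants can behave very differently.
Let a BH with $M\ge2\,M_0$ emit one massless quantum isotropically, so that $\sinh\rho\ge3/4$.
The cut requires $\chi<r$, with $\sinh r\simeq0.595$.
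Eq.~\eqref{cos} is symmetric in $|y|$ and $\rho$, so we may use Eq.~\eqref{cap} with $a=\rho$.
Fewer than $20\%$ of the remnants then pass, whatever the PDFs.
The high efficiency found in Ref.~\cite{source} therefore does not extend to all decay laws, and a wider window is needed.
\par
Let us define the acceptance ${\cal A}$ as the fraction of remnants with
\be
\beta_1<\beta_0\le\beta_2\ ,
\qquad
|\eta|<\eta_0\ ,
\label{window}
\ee
where $\eta$ is the pseudorapidity.
The losses due to the speed were bounded above, and it remains to bound the loss along the beam.
In units of $M_0$, the momentum components in the laboratory are
\be
p_T=\sinh\rho\,\sin\theta\ ,
\qquad
p_z=\sinh|y|\,\cosh\rho+\cosh y\,\sinh\rho\,\cos\theta\ .
\ee
The condition $p_z^2<p_T^2\,\sinh^2\eta_0$ is a quadratic inequality in $\cos\theta$, whose solutions form an interval inside $[-1,1]$.
Half of its length is the accepted fraction of the solid angle, namely
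\be
\frac{\tanh\eta_0}{1+b^2}\left(1-\frac{b^2}{\sinh^2\rho}\right)_+^{1/2} ,
\qquad
b\equiv\frac{\sinh|y|}{\cosh\eta_0}\ .
\label{cone}
\ee
This expression increases with $\rho$.
Since $\sinh\rho\ge\rho$ and $P(\rho\le r)\le r^2/\Delta^2$, its mean can only decrease if we replace $\sinh^2\rho$ with $\Delta^2\,u$, where $u$ is uniform on $[0,1]$.
The mean of the square root at fixed kicks is hence at least $G(b^2/\Delta^2)$, where
\be
G(t)=\int_0^1\left(1-\frac{t}{u}\right)_+^{1/2}du=\sqrt{1-t}-t\,\artanh\sqrt{1-t}
\ee
for $t<1$, and $G=0$ for $t\ge1$.
\par
The derivative $G'=-\artanh\sqrt{1-t}$ is negative and increasing, so that $G$ is decreasing and convex.
By Jensen's inequality, the average over the kicks is at least $G(\nu\,b^2)$.
The function $G(\nu\,b^2)/(1+b^2)$ is a product of non-negative, decreasing, convex functions of $b^2$, and is itself decreasing and convex.
We can then apply Jensen's inequality again to the average over $x_1$ and $x_2$.
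Finally, Eq.~\eqref{density} shows that the spin of the initial BH increases the loss along the beam by at most a factor $(J+1)^2$.
Adding the three losses, we arrive at
\be
{\cal A}\ge1-(J+1)^2\left[1-\frac{\tanh\eta_0}{1+B}\,G(\nu\,B)\right]-\nu\,(\artanh\beta_1)^2-P_>\ .
\label{main}
\ee
Here $B$ is any upper bound on $\langle\sinh^2y\rangle/\cosh^2\eta_0$.
The fraction $P_>$ of remnants faster than $\beta_2$ is bounded by Eqs.~\eqref{limit} and~\eqref{fast}.
If the whole decay is isotropic, one sets $J=0$.
\par
\begin{table}[t]
\centering
\begin{tabular}{lllccc}
\hline
Masses & PDFs & Window & $\bar N=1$ & $\bar N=2$ & $\bar N=3$\\
\hline
$M_0\ge\sqrt{s}/3$ & arbitrary & I & 0.68 & 0.50 & 0.33\\
$M_0\ge\sqrt{s}/3$ & arbitrary & II & 0.33 & 0.13 & --\\
$M_0\ge\sqrt{s}/3$ & Eq.~\eqref{pdf}, $n=3$ & I & 0.81 & 0.71 & 0.60\\
$M_0\ge\sqrt{s}/3$ & Eq.~\eqref{pdf}, $n=3$ & II & 0.58 & 0.49 & 0.41\\
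$M_0=\sqrt{s}/4$ & Appendix~\ref{bench} & I & 0.71 & 0.59 & 0.48\\
\hline
\end{tabular}
\caption{Lower bounds~\eqref{main} on the acceptance, rounded down, for $M\ge2\,M_0$ and isotropic emission of massless quanta with any spectrum.
Window I is $0.2<\beta_0\le0.8$, $|\eta|<1.6$.
Window II is $0.15<\beta_0\le0.8$, $|\eta|<0.83$.
A dash means that the bound is trivial.}
\label{tab}
\end{table}
Table~\ref{tab} evaluates this bound for $M\ge2\,M_0$ and $J=0$, so that $\nu=\bar N/(\ln2)^2$.
Window I combines the lower speed quoted in Ref.~\cite{source} with the upper speed and angular range of the ATLAS search of Ref.~\cite{atlasdedx}.
Window II is the range covered by the CMS search of Ref.~\cite{cmsscout}.
Small values of $\bar N$ are the natural ones.
For $d=2$ and $M=2\,M_{\rm G}$, the Hawking temperature is $0.24\,M_{\rm G}$, and a single quantum of energy $0.75\,M_{\rm G}$ already brings the mass down to $M_{\rm G}$.
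\par
In the first four rows, $P_>=0$ and $\sinh Y\le5/12$.
At $\sqrt{s}=13.6\,$TeV, these rows describe remnants above $4.54\,$TeV formed from BHs above $9.07\,$TeV, close to the present reach for quantum BHs that decay completely~\cite{atlasqbh}.
All such remnants in window II also satisfy the cut $p_T>500\,$GeV of Ref.~\cite{cmsscout}.
The last row corresponds to the benchmark of Ref.~\cite{source}, with the remnant mass fixed at $M_{\rm G}$.
Rotation can be accommodated by using the full tracker.
For instance, with $J=2$, $\eta_0=2.5$, and the values of $\nu$, $\beta_1$ and $\langle\sinh^2y\rangle$ of the third row at $\bar N=2$, Eq.~\eqref{main} gives ${\cal A}\ge0.62$.
\par
The electric charge is a rotational invariant, so that Eq.~\eqref{main} applies to the charged remnants alone, provided $\nu$, $B$ and $P_>$ refer to that sample.
In particular, the first two rows hold however the charge is correlated with the initial partons.
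The other rows carry over if the probability of being charged does not depend on $x_1$ and $x_2$.

\section{Conclusions and outlook}
\label{conc}

We have replaced the simulated speed distribution of BH remnants with bounds that hold for every emission spectrum.
The fast tail is controlled optimally by the masses and the spin of the BH.
The slow tail is controlled by the mass lost in isotropic emission and by the mean number of quanta.
Together, these results guarantee that a sizeable fraction of the remnants falls in the range where ATLAS and CMS can identify slow particles, as long as the mass drops by a factor of two in a few emissions.
A limit $\sigma_{\rm fid}$ on the cross section in the window~\eqref{window} then implies that the cross section for charged remnants is below $\sigma_{\rm fid}/{\cal A}$, with ${\cal A}$ taken from Eq.~\eqref{main}.
\par
Some restrictions should be kept in mind.
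Eq.~\eqref{main} is a parton-level acceptance, without trigger or reconstruction efficiencies, and we have neither predicted the charged fraction nor derived an exclusion limit.
It requires an isotropic final stage and, unlike Eqs.~\eqref{fast} and~\eqref{slow}, it is not claimed to be optimal.
It says nothing about remnants that are formed directly, without any emission, since these have no transverse momentum in our approximation.
Their detection would depend on initial-state radiation, or on passive detectors such as MoEDAL~\cite{moedal}.

\appendix
\section{An inequality for random flights}
\label{flight}

Let ${\bf S}=\sum_ka_k\,{\bf n}_k$ be a finite sum, with $a_k>0$ and the ${\bf n}_k$ independent and uniform on the unit sphere in three dimensions.
We prove that
\be
\Phi(r)\equiv P(|{\bf S}|\le r)\le\frac{r^2}{\sum_ka_k^2}\ .
\label{ineq}
\ee
Related results are the sharp bounds on $\langle|{\bf S}|^{-q}\rangle$ for $0<q\le1$~\cite{ball,ckt}, and the bound on $\Phi$ at $r^2=\sum_ka_k^2$ of Ref.~\cite{kr}.
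By Markov's inequality, the former give only $\Phi=O(r^q)$, which would not yield a bound linear in $\bar N$.
\par
We use one external result, the cube slicing theorem of Ball~\cite{ball}: every hyperplane section of a unit cube has volume at most $\sqrt2$.
Equivalently, if the $U_k$ are independent and uniform on $[-1,1]$, the density of $\sum_kc_k\,U_k$ is at most $(2\sum_kc_k^2)^{-1/2}$.
\par
Each component of ${\bf n}_k$ is uniform on $[-1,1]$, so that $S_z=\sum_ka_k\,U_k$.
By isotropy, the density $f$ of $S_z$ satisfies $f(x)=\int_{|x|}^\infty p_{\rm E}(r)\,dr/(2r)$ whenever there are at least two steps.
Hence
\be
p_{\rm E}(r)=-2\,r\,f'(r)\ ,
\qquad
\Phi(r)\le r^2\,\sup|f'|\ .
\label{radial}
\ee
For $N+1$ steps, repeated convolution gives
\be
f(x)=\frac{1}{2^{N+1}\,N!\,\prod_ka_k}\sum_{\epsilon_k=\pm1}\epsilon_0\cdots\epsilon_N\left(\sum_k\epsilon_k\,a_k-x\right)_+^N ,
\ee
from which Eq.~\eqref{exact} follows.
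\par
To prove Eq.~\eqref{ineq}, we rescale so that $\sum_ka_k^2=1$.
We may assume that $r<1$ and that there are at least two steps, since the claim is otherwise obvious.
Let $a$ be the largest step and $\bar a=\sqrt{1-a^2}$, and write ${\bf S}=a\,{\bf n}+{\bf R}$.
By Ball's theorem, the density $g$ of $R_z$ obeys $0\le g\le1/(\sqrt2\,\bar a)$.
There are three cases.
\begin{itemize}
\item[a)]
$a^2\le1/5$.
We use the Fourier representation of $f$ and H\"older's inequality, as in Ref.~\cite{ball}, here with the measure $t\,dt$ and the exponents $q_k=1/a_k^2\ge5$.
This gives
\be
|f'|\le\frac1\pi\int_0^\infty t\,\prod_k\left|\frac{\sin a_kt}{a_k\,t}\right|dt
\le\frac1\pi\prod_k\left(q_k\int_0^\infty u\left|\frac{\sin u}{u}\right|^{q_k}du\right)^{1/q_k} .
\nonumber
\ee
The product formula for the sine implies $0\le\sin u/u\le e^{-u^2/6}$ on $[0,\pi]$, while $|\sin u/u|\le1/u$ for $u>\pi$.
Each bracket is therefore at most
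\be
3+\frac{q_k}{q_k-2}\,\pi^{2-q_k}\le3+\frac{5}{3\,\pi^3}<\pi\ .
\nonumber
\ee
Since $\sum_k1/q_k=1$, we have $|f'|<1$, and Eq.~\eqref{radial} gives the claim.
\item[b)]
$1/5\le a^2\le1/2$.
Now $a\,\bar a\ge2/5$, so that
\be
|f'(x)|=\frac{|g(x+a)-g(x-a)|}{2\,a}\le\frac{1}{2\sqrt2\,a\,\bar a}<1\ ,
\nonumber
\ee
and Eq.~\eqref{radial} applies again.
\item[c)]
$a^2\ge1/2$.
If $r\le a$, the isotropic vector ${\bf R}$ must point from $a\,{\bf n}$ towards the ball of radius $r$ about the origin.
The Euclidean form of Eq.~\eqref{cap} gives $\Phi(r)\le r^2/(2\,a^2)\le r^2$.
If $a<r<1$, we use $|{\bf S}|^2\ge a^2+2\,a\,{\bf n}\cdot{\bf R}$.
The variable ${\bf n}\cdot{\bf R}$ has the even density $g$, and so
\be
\Phi(r)\le P\left({\bf n}\cdot{\bf R}\le\frac{r^2-a^2}{2\,a}\right)\le\frac12+\frac{r^2-a^2}{2\sqrt2\,a\,\bar a}\ .
\nonumber
\ee
The right-hand side is affine in $r^2$.
It equals $1/2\le a^2$ at $r=a$, and $1/2+\bar a/(2\sqrt2\,a)<1$ at $r=1$.
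It is thus at most $r^2$ on the whole interval.
\end{itemize}
This completes the proof.

\section{The benchmark at 14 TeV}
\label{bench}

For $\sqrt{s}=14\,$TeV, $M_0=3.5\,$TeV and $M\ge7\,$TeV, speeds above $0.8$ are kinematically allowed, and their frequency depends on the PDFs.
We adopt the simple form $F\propto x^{-4/3}(1-x)^5$, which satisfies Eq.~\eqref{pdf} with $n=5$.
Eq.~\eqref{vary} then gives $\langle\sinh^2y\rangle\le9/208$.
For $d=2$, we have $R_{\rm H}^2\propto(x_1x_2)^{1/3}$, and the events are distributed as
\be
dW=(1-x_1)^5\,(1-x_2)^5\,\frac{dx_1}{x_1}\,\frac{dx_2}{x_2}\ ,
\qquad x_1\,x_2\ge\frac14\ .
\ee
In terms of $v=M/\sqrt{s}$ and $\zeta=\sinh(y/2)/\sinh(Y/2)$, this becomes
\be
dW=\frac{2\,(1-v)^{11}}{v^{3/2}}\,\frac{(1-\zeta^2)^5}{\cosh(y/2)}\,dv\,d\zeta\ ,
\qquad \frac12\le v\le1\ ,\quad|\zeta|\le1\ .
\ee
\par
The form of $F$ is a model, which we can check against Ref.~\cite{bellagamba}.
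That paper reports $40\,$fb for $M_{\rm G}=3.5\,$TeV and $M>7\,$TeV, and $3.6\,$fb for $M_{\rm G}=4\,$TeV and $M>8\,$TeV.
Removing the factor $M_{\rm G}^{-8/3}$ implied by Eq.~\eqref{RH}, a fraction $0.13$ of the events lies above $8\,$TeV.
The weight $dW$ gives the same fraction to two digits.
\par
By Eq.~\eqref{limit}, $\beta_0>0.8$ requires $x_1>3/4$ or $x_2>3/4$.
Hence $P_>\le2\,W_1/W$, where $W$ is the total weight and $W_1$ is the weight of $x_1>3/4$.
Using $1/\cosh(y/2)\ge1-\zeta^2/16$, and Jensen's inequality for $v^{-3/2}$, we find
\be
W\ge2\cdot\frac{512}{693}\cdot\frac{207}{208}\cdot\frac{2^{-12}}{12}\left(\frac{13}{7}\right)^{3/2}>7.5\times10^{-5}\ .
\ee
For $W_1$, we use $1/x_2\le4\,x_1$, together with $[1-1/(4x)]^6\le0.088+0.365\,(x-3/4)$ on $[3/4,1]$, and obtain
\be
W_1\le\frac23\int_{3/4}^1(1-x)^5\left(1-\frac{1}{4\,x}\right)^6dx<2.8\times10^{-6}\ .
\ee
With these PDFs, $P_><0.075$ for any decay and any spin, and this is the value used in Table~\ref{tab}.

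\begin{thebibliography}{99}
\bibitem{add} N.~Arkani-Hamed, S.~Dimopoulos and G.~Dvali, Phys.\ Lett.\ B {\bf 429} (1998) 263.
\bibitem{rs} L.~Randall and R.~Sundrum, Phys.\ Rev.\ Lett.\ {\bf 83} (1999) 3370.
\bibitem{gt} S.B.~Giddings and S.~Thomas, Phys.\ Rev.\ D {\bf 65} (2002) 056010.
\bibitem{dl} S.~Dimopoulos and G.~Landsberg, Phys.\ Rev.\ Lett.\ {\bf 87} (2001) 161602.
\bibitem{atlasqbh} ATLAS Collaboration, arXiv:2604.19495.
\bibitem{cmsbh} CMS Collaboration, arXiv:2604.10732.
\bibitem{koch} B.~Koch, M.~Bleicher and S.~Hossenfelder, JHEP {\bf 0510} (2005) 053.
\bibitem{trap} S.~Hossenfelder, B.~Koch and M.~Bleicher, ``Trapping black hole remnants,'' hep-ph/0507140.
\bibitem{bellagamba} L.~Bellagamba, R.~Casadio, R.~Di~Sipio and V.~Viventi, ``Black hole remnants at the LHC,'' arXiv:1201.3208.
\bibitem{source} G.L.~Alberghi, L.~Bellagamba, X.~Calmet, R.~Casadio and O.~Micu, ``Charged black hole remnants at the LHC,'' arXiv:1303.3150.
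\bibitem{charybdis} J.A.~Frost {\it et al.}, JHEP {\bf 0910} (2009) 014.
\bibitem{review} R.~Casadio, O.~Micu and P.~Nicolini, ``Minimum length effects in black hole physics,'' arXiv:1405.1692.
\bibitem{moedal} MoEDAL Collaboration, arXiv:1405.7662.
\bibitem{atlasdedx} ATLAS Collaboration, arXiv:2502.06694.
\bibitem{atlastof} ATLAS Collaboration, arXiv:2612.11394.
\bibitem{cmsdedx} CMS Collaboration, JHEP {\bf 04} (2025) 109, arXiv:2410.09164.
\bibitem{cmsscout} CMS Collaboration, arXiv:2601.20063.
\bibitem{page} D.N.~Page, Phys.\ Rev.\ Lett.\ {\bf 44} (1980) 301.
\bibitem{kovacik} S.~Kov\'a\v{c}ik, ``Hawking-radiation recoil of microscopic black holes,'' arXiv:2102.06517.
\bibitem{lehmann} B.V.~Lehmann and S.~Profumo, ``Black hole remnants are not too fast to be dark matter,'' arXiv:2105.01627.
\bibitem{ghosh} N.R.~Ghosh, ``Stochastic supertranslation memory of evaporating black holes,'' arXiv:2612.18332.
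\bibitem{heisig} J.~Heisig and J.~Kersten, ``Long-lived staus from strong production in a simplified model approach,'' arXiv:1203.1581.
\bibitem{klyachko} A.A.~Klyachko, Linear Algebra Appl.\ {\bf 319} (2000) 37.
\bibitem{yang} C.N.~Yang, Phys.\ Rev.\ {\bf 74} (1948) 764.
\bibitem{jw} M.~Jacob and G.C.~Wick, Annals Phys.\ {\bf 7} (1959) 404.
\bibitem{szego} G.~Szeg\H{o}, {\it Orthogonal Polynomials} (AMS, 1975), Section~1.21.
\bibitem{glp} F.A.~Gr\"unbaum, L.~Longhi and M.~Perlstadt, SIAM J.\ Appl.\ Math.\ {\bf 42} (1982) 941.
\bibitem{ball} K.~Ball, Proc.\ Amer.\ Math.\ Soc.\ {\bf 97} (1986) 465.
\bibitem{ckt} G.~Chasapis, H.~K\"onig and T.~Tkocz, J.\ Funct.\ Anal.\ {\bf 281} (2021) 109185.
\bibitem{kr} H.~K\"onig and M.~Rudelson, ``On the volume of non-central sections of a cube,'' arXiv:1908.09358.
\end{thebibliography}
\end{document}
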